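\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\dd{{\rm d}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\one{\mathbf 1}
\def\tmix{\tau_{\rm mix}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\opn}[1]{\|#1\|_{\rm op}}

\title{A Short Proof of the Mixing Time Bound for Metropolis-Adjusted Langevin Algorithms in Bayesian Posterior Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Yang showed that the Metropolis-adjusted Langevin algorithm (MALA) with a warm start samples an approximately Gaussian posterior in about $\kappa d^{1/3}$ steps, where $d$ is the dimension and $\kappa$ the condition number. Their result requires neither smoothness nor log-concavity. In this paper we give a short proof of it that uses no conductance, Cheeger inequality or isoperimetry. We replace the density of the chain by an average of its central quantiles under a Gaussian proposal. The error of this replacement and the gradient of the new function are both controlled by the Dirichlet form of the chain, so the classical log-Sobolev inequality applies directly. The only fact needed about MALA is an acceptance estimate that follows from Markov's inequality. The hypotheses and the step size are those of the original theorem. The dependence on the error $\wt\varepsilon_0$ of the Gaussian approximation improves from $e^{12\wt\varepsilon_0}$ to $e^{4\wt\varepsilon_0}$.
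\end{abstract}

\section{Introduction}

A Bayesian posterior is usually known only up to a normalizing constant, and inference is then carried out by simulating a Markov chain that has the posterior as its stationary law. The cost of the computation is governed by the mixing time of the chain, and above all by its growth with the parameter dimension $d$.

Among such chains, the Metropolis-adjusted Langevin algorithm (MALA) is the standard way to use gradient information. The scaling limit of \citet{RR98} indicates that it needs about $d^{1/3}$ steps for regular product targets. Non-asymptotic bounds for smooth, strongly log-concave targets were obtained by \citet{DCWY19} and \citet{CDWY20}. For that class the optimal order from a warm start is $d^{1/2}$, while for the standard Gaussian it is $d^{1/3}$ \citep{Chewi21,WSC22}. A posterior may be neither smooth nor log-concave, but in large samples it is close to a Gaussian. \citet{BC09} used this closeness to analyze the Metropolis random walk. \citet{TY24} used it to prove that MALA retains the $d^{1/3}$ rate, with linear dependence on the condition number.

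The proof of \citet{TY24} is long. It introduces an $s$-conductance profile, converts it into a truncated spectral profile by a Cheeger-type argument, and bounds it by combining a perturbed log-isoperimetric inequality with an overlap estimate for pairs of transition kernels. The overlap estimate in turn rests on exponential moment bounds for the acceptance ratio. The $\chi^2$ divergence is a variance, yet this argument passes from functions to sets and back. One is led to ask:
\begin{quote}
Can the bound be deduced directly from the log-Sobolev inequality of the approximating Gaussian?
\end{quote}

\noindent{\bf Our contributions.} We show that it can, and obtain the full upper bound of \citet{TY24} with slightly better dependence on the approximation error (Theorem~\ref{thm:main}). The obstacle is that the log-Sobolev inequality involves a gradient, whereas the chain controls only the increments of a function along accepted moves. Gaussian averaging does not bridge the two, because an average is sensitive to the proposals that are rejected. Central quantiles are insensitive to them. A smoothing built from these quantiles (Lemma~\ref{lem:smooth}) takes the place of the conductance profile, the Cheeger-type argument and the overlap argument. It gives a general mixing time bound (Lemma~\ref{lem:mix}), which we apply to MALA by means of one first-moment calculation (Lemma~\ref{lem:accept}). Beyond these three lemmas, we use only textbook properties of log-Sobolev inequalities and a $\chi^2$ tail bound, all stated below.

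\smallskip
\noindent{\bf Organization.} Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:general} reviews earlier techniques and states the general bound. Section~\ref{sec:main} states the theorem for MALA, and Section~\ref{sec:sketch} outlines its proof. Section~\ref{sec:conclusion} concludes. Complete proofs are in Appendices~\ref{app:main} and~\ref{app:lemmas}.

\smallskip
\noindent{\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\opn{\cdot}$ for the operator norm, $B_r$ for the closed ball of radius $r$ about the origin, and $a\vee b=\max\{a,b\}$. Throughout, $Z\sim N_d(0,I_d)$. For a probability measure $\nu$ we put $\nu(f)=\int f\,\dd\nu$ and $\Ent_\nu(f)=\nu(f\log f)-\nu(f)\log\nu(f)$. A measure and its Lebesgue density share a symbol. All sets and functions are Borel.

\section{Background and Problem Setup}\label{sec:setup}

\subsection{Bayesian pseudo-posterior}
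A prior $\pi$ on $\Theta\subset\R^d$ and a criterion function $\mathcal C_n$ computed from $n$ observations define the pseudo-posterior $\pi_n\propto\pi\,e^{\mathcal C_n}$. The ordinary posterior is the case in which $\mathcal C_n$ is the log-likelihood. With $\wh\theta$ a maximizer of $\mathcal C_n$, write
\[
\pi_n(\theta)\propto e^{-U(\theta)},\qquad U(\theta)=V_n\big(\sqrt n(\theta-\wh\theta)\big),\qquad V_n(0)=0,
\]
where $U=+\infty$ outside $\Theta$. Let $\wt\nabla V_n$ be the chosen subgradient of $V_n$, and let $\wt\nabla U(\theta)=\sqrt n\,\wt\nabla V_n(\sqrt n(\theta-\wh\theta))$. The data are held fixed.

\subsection{Metropolis-adjusted Langevin algorithm}
Fix a step size $\wt h>0$ and a symmetric positive definite preconditioner $\wt I$. From the state $\theta$, MALA proposes a point $\theta'$ with density
\[
Q(\theta,\cdot)=N_d\big(\theta-\wt h\,\wt I\,\wt\nabla U(\theta),\,2\wt h\,\wt I\big).
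\]
It moves there with probability $\min\{1,\pi_n(\theta')Q(\theta',\theta)/(\pi_n(\theta)Q(\theta,\theta'))\}$ and otherwise stays at $\theta$. The resulting kernel is reversible with respect to $\pi_n$. The $\zeta$-lazy version of a kernel $T$ is $T^\zeta=\zeta\,{\rm Id}+(1-\zeta)T$.

\subsection{Problem setup}
Consider a chain with stationary law $\mu$, and let $\mu_k$ be its law after $k$ steps. For $M_0\ge1$, the initial law is \emph{$M_0$-warm} if $\mu_0\le M_0\,\mu$. The quantity to be bounded is
\[
\tmix(\varepsilon,M_0)=\sup_{\mu_0\le M_0\mu}\ \inf\big\{k\ge0:\ \chi^2(\mu_k,\mu)\le\varepsilon^2\big\},\qquad \chi^2(\mu_k,\mu)=\Var_\mu\Big(\frac{\dd\mu_k}{\dd\mu}\Big).
\]

\section{Mixing Time Bounds via Quantile Smoothing}\label{sec:general}

Let $T$ be a Markov kernel on $\R^d$ that is reversible with respect to $\mu$. We recall two standard tools and the existing approach, and then state the bound that we use in its place.

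\smallskip
\noindent{\bf Dirichlet form:} For bounded $f$, set
\[
\Gamma_f(x)=\int\big(f(y)-f(x)\big)^2\,T(x,\dd y),\qquad \mathcal E(f)=\tfrac12\,\mu(\Gamma_f)=\mu(f^2)-\mu(f\,Tf).
\]
Center $f$, expand the square of $T^\zeta f$, and use that $T$ is a contraction on $L^2(\mu)$. For $\zeta\in(0,\frac12]$ this gives
\begin{equation}\label{eq:decay}
\Var_\mu(T^\zeta f)\le\Var_\mu(f)-2\zeta(1-\zeta)\,\mathcal E(f)\le\Var_\mu(f)-\zeta\,\mathcal E(f).
\end{equation}

\noindent{\bf Log-Sobolev inequality:} A probability measure $\nu$ satisfies ${\rm LSI}(\lambda)$ if
\[
\Ent_\nu(F^2)\le\frac2\lambda\,\nu\big(\|\nabla F\|^2\big)
\]
for all bounded $C^1$ functions $F$ with bounded gradient. We use three classical facts, all proved in Chapter~5 of \citet{BGL14}.
\begin{enumerate}
\item[(F1)] If $\nu\propto e^{-\Phi}$ with $\Phi\in C^2(\R^d)$ and $\nabla^2\Phi\succeq\lambda I_d$, then $\nu$ satisfies ${\rm LSI}(\lambda)$ \citep{BE85}.
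\item[(F2)] If $\nu_0$ satisfies ${\rm LSI}(\lambda)$ and $\dd\nu/\dd\nu_0\propto e^{-\phi}$ with $|\phi|\le a$, then $\nu$ satisfies ${\rm LSI}(\lambda e^{-2a})$ \citep{HS87}.
\item[(F3)] ${\rm LSI}(\lambda)$ implies $\Var_\nu(F)\le\lambda^{-1}\nu(\|\nabla F\|^2)$ for the same functions $F$.
\end{enumerate}

\noindent{\bf Bounds via conductance:} The usual way to bound $\mathcal E$ from below goes back to \citet{LS93}. One shows that $T(x,\cdot)$ and $T(z,\cdot)$ overlap for nearby $x$ and $z$, applies an isoperimetric inequality to bound the flow out of each set, and returns to functions by a Cheeger-type inequality. Keeping track of the size of the set improves the dependence on $M_0$ \citep{GMT06,CDWY20,ALPW24}. The simplified analysis of MALA for smooth targets by \citet{CG23} follows the conductance route, as does the recent work of \citet{Qin26}. One can enter this route from a log-Sobolev inequality \citep{GDK25}, but the resulting spectral gap bounds are quadratic in the proposal variance \citep{LT26}, and here we need a linear bound. For hit-and-run, \citet{KV26} avoid conductance and work with functional inequalities directly.

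\smallskip
\noindent{\bf Quantile smoothing:} Fix $h>0$ and a matrix $A$ with $\opn A\le1$, and let
\[
P_x=N_d(Ax,\,2hI_d).
\]
The first lemma says that every bounded function has a smooth substitute whose error and gradient at $x$ are controlled by the \emph{typical} increment from $x$.

\begin{lemma}[\bf Quantile smoothing]\label{lem:smooth}
For every $f:\R^d\to[0,M]$ there is a $C^1$ function $F:\R^d\to[0,M]$ with bounded gradient that has the following property. If $x\in\R^d$ and $r\ge0$ satisfy $P_x\big(\{y:|f(y)-f(x)|>r\}\big)\le\frac13$, then
\[
|F(x)-f(x)|\le r\qquad\text{and}\qquad h\,\|\nabla F(x)\|^2\le8r^2 .
\]
\end{lemma}

The value $F(x)$ is a weighted average of the quantiles of $f$ under $P_x$ at levels between $\frac13$ and $\frac23$. The stability of Gaussian quantiles under shifts is the basis of median smoothing in certified robustness \citep{Chiang20}. Splitting a function into a smooth part and a small remainder is familiar from the use of pseudo-Poincar\'e inequalities \citep{SC02}. We have not seen quantile smoothing used to bound a Dirichlet form. For that purpose it suffices that $T(x,\cdot)$ dominate a multiple of most of $P_x$.

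\begin{lemma}[\bf Mixing time bound via quantile smoothing]\label{lem:mix}
Let $\varepsilon\in(0,1)$, $M_0\ge1$ and $\zeta\in(0,\frac12]$. Suppose that there are sets $E\subset K\subset\R^d$ and numbers $\lambda\in(0,1/h]$ and $\omega\in(0,1]$ such that
\begin{enumerate}
\item $\nu=\mu(\,\cdot\mid K)$ satisfies ${\rm LSI}(\lambda)$;
\item $T(x,S)\ge\omega\big(P_x(S)-\frac16\big)$ for all $x\in E$ and $S\subset\R^d$;
\item $\mu(K^c)\le\varepsilon^2/(4M_0^2)$ and $\nu(E^c)\le10^{-3}\lambda h\,\varepsilon^2/M_0^2$.
\end{enumerate}
Then the chain with kernel $T^\zeta$ satisfies
\[
\tmix(\varepsilon,M_0)\le1+\frac{6144}{\zeta\omega}\Big(\log M_0+\frac4{\lambda h}\log\frac{1+\log M_0}{\varepsilon}\Big).
\]
\end{lemma}

No convexity or regularity of $E$ is required. The last two steps of the proof, which apply the log-Sobolev inequality on a small set and integrate a variance-dependent decay rate, follow the spectral profile method of \citet{GMT06}.

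\section{Mixing Time of MALA}\label{sec:main}

We work under the hypothesis of \citet{TY24}. Here $h=n\wt h$ is the rescaled step size, $\varepsilon\in(0,1)$ is the tolerance and $M_0\ge1$ is the warming parameter.

\medskip
\noindent{\bf Condition A:} {\it There are numbers $R>0$, $\wt\varepsilon_0,\wt\varepsilon_1\ge0$, $\rho_2\ge\rho_1>0$ and a symmetric positive definite matrix $J$ with the following properties.
\begin{enumerate}
\item Whenever $\|\wt I^{-1/2}\xi\|\le R$,
\[
\big|V_n(\xi)-\tfrac12\xi^TJ\xi\big|\le\wt\varepsilon_0\qquad\text{and}\qquad\big\|\wt\nabla V_n(\xi)-J\xi\big\|\le\wt\varepsilon_1 .
\]
\item The matrix $\wt J=\wt I^{1/2}J\wt I^{1/2}$ has all its eigenvalues in $[\rho_1,\rho_2]$.
\item $R\ge8\sqrt{d/\lambda_{\min}(\wt J)}$, and $\pi_n\big(\sqrt n\,\|\wt I^{-1/2}(\theta-\wh\theta)\|>R/2\big)\le e^{-4\wt\varepsilon_0}h\rho_1\varepsilon^2/M_0^2$.
\end{enumerate}}

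Thus the potential and its subgradient are close to those of a Gaussian on an ellipsoid that carries almost all of the mass. The error $\wt\varepsilon_0$ need not be small, and nothing is assumed about the shape of $V_n$ outside the ellipsoid.

\begin{theorem}[\bf MALA mixing time upper bound]\label{thm:main}
Assume Condition A and let $\zeta\in(0,\frac12]$. Put $\kappa=\rho_2/\rho_1$, $L=\wt\varepsilon_0+\log(M_0d\kappa/\varepsilon)$ and $c_0=10^{-4}$, and suppose that
\begin{equation}\label{eq:step}
0<h\le c_0\Big[\rho_2\Big(d^{1/3}+d^{1/4}L^{1/4}+L^{1/2}+\opn{\wt I}R^2\wt\varepsilon_1^{\,2}\Big)\Big]^{-1}.
\end{equation}
Then $\zeta$-lazy MALA with target $\pi_n$, preconditioner $\wt I$ and step size $\wt h=h/n$ satisfies
\begin{equation}\label{eq:ours}
\tmix(\varepsilon,M_0)\le1+\frac{10^5}{\zeta}\Big\{e^{2\wt\varepsilon_0}\log M_0+\frac{e^{4\wt\varepsilon_0}}{h\rho_1}\log\frac{1+\log M_0}{\varepsilon}\Big\}.
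\end{equation}
In particular, there is an absolute constant $C_1$ such that, for $M_0\ge3$,
\begin{equation}\label{eq:theirs}
\tmix(\varepsilon,M_0)\le\frac{C_1e^{4\wt\varepsilon_0}}{\zeta}\Big\{\Big[\frac{e^{8\wt\varepsilon_0}}{h\rho_1}\log\frac{\log M_0}{\varepsilon}\Big]\vee\log M_0\Big\}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:theirs} is the main result of \citet[Section~4]{TY24}. Suppose that $\wt\varepsilon_0$ is bounded and that $L$ and $\opn{\wt I}R^2\wt\varepsilon_1^{\,2}$ are $O(d^{1/3})$. Then the largest step allowed by \eqref{eq:step} has $1/(h\rho_1)=O(\kappa d^{1/3})$, which is the rate stated in the abstract.

\begin{remark}
The bound \eqref{eq:theirs} is stated by \citet{TY24} without a lower limit on $M_0$, but one is implicit in the iterated logarithm. For $M_0=e^{\varepsilon}$ the right side equals $C_1e^{4\wt\varepsilon_0}\varepsilon/\zeta$, which is below $1$ for small $\varepsilon$. Yet at least one step is needed, since an $M_0$-warm start can have $\chi^2$ divergence $M_0-1>\varepsilon^2$. The form \eqref{eq:ours} holds for every $M_0\ge1$.
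\end{remark}

\section{Proof Sketch of Theorem~\ref{thm:main}}\label{sec:sketch}

An affine change of variables reduces the problem to $n=1$, $\wh\theta=0$ and $\wt I=I_d$. We then apply Lemma~\ref{lem:mix} with
\[
P_x=N_d(x-hJx,\,2hI_d),\qquad K=B_{R/2},\qquad E=\big\{x\in K:\ h^2\,|x^TJ^3x-\tr J^2|\le1\big\}.
\]
On $K$ the target is a bounded perturbation of a Gaussian, which gives the first hypothesis.

The kernel $P_x$ is the MALA proposal for that Gaussian, and the logarithm of its acceptance ratio is $\frac h4(\|Jx\|^2-\|Jy\|^2)$. For $x\in E$ and $y\sim P_x$, this quantity is bounded with probability close to one provided that $(h\rho_2)^3d$ is small. This is the source of the term $d^{1/3}$ in \eqref{eq:step}. The term containing $\wt\varepsilon_1$ pays for the inexact gradient. Together these estimates give the second hypothesis. The terms $d^{1/4}L^{1/4}$ and $L^{1/2}$ make $E^c$ small enough for the third.

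\begin{remark}
The change of variables and the comparison with Gaussian MALA are taken from \citet{TY24}, and $E$ keeps one of the two quadratic constraints that define their high probability set. The expansion of the Gaussian acceptance ratio appears there and in \citet{Chewi21}. Those papers use the expansion to bound total variation distances. Lemma~\ref{lem:mix} asks only for an event of probability $\frac56$, so a first moment is enough.
\end{remark}

\section{Conclusion and Discussion}\label{sec:conclusion}

The $\kappa d^{1/3}$ bound for MALA follows from the Gaussian log-Sobolev inequality, a smoothing lemma and an elementary acceptance estimate. The applications to Gibbs posteriors and quantile regression in \citet{TY24} proceed by verifying Condition A, so Theorem~\ref{thm:main} can be substituted there. We have not revisited those verifications or the accompanying lower bound. Lemma~\ref{lem:mix} assumes neither that the target is nearly Gaussian nor that the chain is MALA, and it may shorten other analyses of Metropolis chains with Gaussian proposals.

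\newpage
\appendix
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proof of Theorem~\ref{thm:main} (MALA mixing time upper bound)}\label{app:main}

Change variables to $x=\sqrt n\,\wt I^{-1/2}(\theta-\wh\theta)$. This preserves warmness, $\chi^2$ divergences and acceptance ratios. The target becomes $\mu\propto e^{-V}$, and the proposal becomes $q(x,\cdot)=N_d(x-hg(x),2hI_d)$, where
\[
V(x)=V_n(\wt I^{1/2}x),\qquad g(x)=\wt I^{1/2}\,\wt\nabla V_n(\wt I^{1/2}x).
\]
Let $T$ be the corresponding non-lazy Metropolis--Hastings kernel. From now on we write $J$ for $\wt J$, and we put
\[
\gamma=N_d(0,J^{-1}),\qquad t=h\rho_2,\qquad\delta=\opn{\wt I}^{1/2}\,\wt\varepsilon_1 .
\]
Condition A.1 gives
\begin{equation}\label{eq:close}
\big|V(x)-\tfrac12x^TJx\big|\le\wt\varepsilon_0,\qquad\|g(x)-Jx\|\le\delta\qquad(x\in B_R).
\end{equation}
The step size condition \eqref{eq:step} and the inequality $R^2\ge64d/\rho_2$ give
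\begin{equation}\label{eq:small}
\max\big\{t,\ t^3d,\ t^4dL,\ t^2L,\ tR^2\delta^2\big\}\le c_0,\qquad hd\le tR^2/64 .
\end{equation}
We verify the three hypotheses of Lemma~\ref{lem:mix} with
\begin{gather*}
A=I_d-hJ,\qquad\lambda=\rho_1e^{-2\wt\varepsilon_0},\qquad\omega=e^{-1-2\wt\varepsilon_0},\\
K=B_{R/2},\qquad E=\big\{x\in K:\ h^2\,|x^TJ^3x-\tr J^2|\le1\big\}.
\end{gather*}
Since $t\le1$, we have $\opn A\le1$ and $\lambda h\le1$.

\smallskip
\noindent{\bf First hypothesis.} By (F1), the measure with potential $\frac12x^TJx+j\,(\|x\|^2-R^2/4)_+^3$ satisfies ${\rm LSI}(\rho_1)$ for each $j\ge0$. As $j\to\infty$ these measures converge in total variation to $\gamma(\,\cdot\mid K)$, which therefore also satisfies ${\rm LSI}(\rho_1)$. By \eqref{eq:close} and (F2), $\nu=\mu(\,\cdot\mid K)$ satisfies ${\rm LSI}(\lambda)$.

\smallskip
\noindent{\bf Second hypothesis.} This is the following lemma, proved in Appendix~\ref{app:accept}.

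\begin{lemma}[\bf Acceptance estimate]\label{lem:accept}
Under \eqref{eq:close} and \eqref{eq:small}, $T(x,S)\ge e^{-1-2\wt\varepsilon_0}\big(P_x(S)-\frac16\big)$ for all $x\in E$ and $S\subset\R^d$.
\end{lemma}

\noindent{\bf Third hypothesis.} Condition A.3 gives $\mu(K^c)\le c_0\varepsilon^2/M_0^2$. To bound $\nu(E^c)$ we use Lemma~1 of \citet{LM00}: for a nonzero vector $a\in[0,\infty)^d$ and $N>0$,
\[
\P\Big(\Big|\sum_ia_i(Z_i^2-1)\Big|\ge2\|a\|\sqrt N+2\|a\|_\infty N\Big)\le2e^{-N}.
\]
Under $\gamma$, the variable $h^2(x^TJ^3x-\tr J^2)$ has the law of this sum, with $a$ the eigenvalues of $h^2J^2$. Take $N=4L+1/t$. By \eqref{eq:small}, both $\|a\|^2N\le t^4dN$ and $\|a\|_\infty N\le t^2N$ are at most $5c_0$. The threshold is therefore less than $1$, and so
\[
\gamma(K\setminus E)\le2e^{-N}\le2t^2e^{-4L}.
\]
Markov's inequality gives $\gamma(K)\ge1-4\tr(J^{-1})/R^2\ge\frac{15}{16}$, and \eqref{eq:close} gives $\nu\le e^{2\wt\varepsilon_0}\gamma(\,\cdot\mid K)$. Since $e^{-4L}\le e^{-4\wt\varepsilon_0}\varepsilon^2/(\kappa M_0^2)$ and $t/\kappa=h\rho_1$, we obtain
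\[
\nu(E^c)\le3e^{2\wt\varepsilon_0}t^2e^{-4L}\le3c_0\,\lambda h\,\varepsilon^2/M_0^2\le10^{-3}\lambda h\,\varepsilon^2/M_0^2 .
\]

Lemma~\ref{lem:mix} now yields \eqref{eq:ours}, because $4\cdot6144\,e<10^5$. If $M_0\ge3$, then $\log M_0\ge1$ and $\log2\le8\log\log M_0$. Hence $\log\frac{1+\log M_0}{\varepsilon}\le9\log\frac{\log M_0}{\varepsilon}$, and \eqref{eq:theirs} follows. \qed

\section{Proof of Lemmas for Theorem~\ref{thm:main}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:smooth}}

Fix a $C^1$ function $\varphi$ on $[0,1]$ with $\varphi=0$ on $[0,\frac13]$, $\varphi=1$ on $[\frac23,1]$ and $0\le\varphi'\le4$. Define
\[
u_s(x)=P_x(f>s),\qquad F(x)=\int_0^M\varphi\big(u_s(x)\big)\,\dd s .
\]
Each $u_s$ is smooth. For a unit vector $w$, differentiating the Gaussian density gives
\[
|\langle w,\nabla u_s(x)\rangle|=\frac1{\sqrt{2h}}\,\Big|\E\Big[\one\{f(Ax+\sqrt{2h}Z)>s\}\,\langle Aw,Z\rangle\Big]\Big|\le\frac{\E\langle Aw,Z\rangle_+}{\sqrt{2h}}\le\frac1{\sqrt{8h}} .
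\]
By dominated convergence, $F$ is $C^1$ and has the bounded gradient $\int_0^M\varphi'(u_s)\nabla u_s\,\dd s$.

Let $x$ and $r$ be as in the statement. If $s<f(x)-r$, then $u_s(x)\ge\frac23$ and so $\varphi(u_s(x))=1$. If $s>f(x)+r$, then $u_s(x)\le\frac13$ and so $\varphi(u_s(x))=0$. Hence $|F(x)-f(x)|\le r$. In both cases $\varphi'(u_s(x))=0$, so only an interval of length $2r$ contributes to $\nabla F(x)$. Therefore $\|\nabla F(x)\|\le2r\cdot4/\sqrt{8h}$, which is the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}

Define the nonincreasing function
\[
\psi(y)=1+\frac1{\lambda h\,(1\vee y)}\le\frac2{\lambda h}\qquad(y\in\R).
\]
Let $f:\R^d\to[0,M_0]$ have $\mu(f)=1$ and $v=\Var_\mu(f)>\varepsilon^2$. In Steps 1 and 2 we prove that
\begin{equation}\label{eq:key}
v\le\frac{6144}{\omega}\,\psi(\log v)\,\mathcal E(f).
\end{equation}

\noindent{\bf Step 1: smoothing.} Define $r(x)\ge0$ by
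\[
r(x)^2=\frac6\omega\,\Gamma_f(x)+M_0^2\,\one_{E^c}(x),
\]
and let $S_x=\{y:|f(y)-f(x)|>r(x)\}$. If $x\in E$, Markov's inequality gives $T(x,S_x)\le\omega/6$, so $P_x(S_x)\le\frac13$ by the second hypothesis. If $x\notin E$, then $S_x$ is empty. Thus Lemma~\ref{lem:smooth} applies at every $x$. With $D=\nu(r^2)$, it provides a function $F$ such that
\begin{equation}\label{eq:split}
\nu\big((f-F)^2\big)\le D,\qquad\nu\big(\|\nabla F\|^2\big)\le8D/h .
\end{equation}
By the third hypothesis, $\nu\le\frac43\mu$ and
\begin{equation}\label{eq:D}
D\le\frac{16}\omega\,\mathcal E(f)+10^{-3}\lambda h\,v .
\end{equation}

\noindent{\bf Step 2: the log-Sobolev inequality.} Let $m=\nu(f)\le\frac43$. Then $\nu(|f-m|)\le2m\le3$. Since $|f-m|\le M_0$ and $\mu\le\nu$ on $K$,
\[
v\le\mu\big((f-m)^2\big)\le\nu\big((f-m)^2\big)+M_0^2\,\mu(K^c)\le\nu\big((f-m)^2\big)+v/4 .
\]
Put $S=\{|f-m|>v/12\}$. The complement of $S$ contributes at most $3\cdot v/12$ to $\nu((f-m)^2)$. Hence
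\[
\nu\big(\one_S(f-m)^2\big)\ge v/2,\qquad\nu(S)\le36/v .
\]
Let $\ell=1\vee\log v$, so that $\nu(e^{\ell\one_S})\le37<e^4$, and let $H=F-\nu(F)$. Jensen's inequality gives the entropy inequality $\nu(\phi H^2)\le\Ent_\nu(H^2)+\nu(H^2)\log\nu(e^\phi)$ for bounded $\phi$. Take $\phi=\ell\one_S$, and use ${\rm LSI}(\lambda)$, (F3) and \eqref{eq:split}:
\[
\ell\,\nu(\one_SH^2)\le\Ent_\nu(H^2)+4\,\nu(H^2)\le\frac6\lambda\,\nu\big(\|\nabla F\|^2\big)\le\frac{48D}{\lambda h}.
\]
Now $f-m$ is the sum of $H$ and the centered version of $f-F$. Therefore
\[
\frac v2\le2\,\nu(\one_SH^2)+2\Var_\nu(f-F)\le\frac{96D}{\lambda h\ell}+2D\le96\,\psi(\log v)\,D .
\]
Insert \eqref{eq:D}. As $\psi\le2/(\lambda h)$, its second term contributes at most $0.192\,v<v/4$ to the right side. Absorbing this on the left proves \eqref{eq:key}.

\smallskip
\noindent{\bf Step 3: iteration.} Let $\mu_0$ be $M_0$-warm. By reversibility, $f_k=\dd\mu_k/\dd\mu=(T^\zeta)^kf_0$, so $0\le f_k\le M_0$. The sequence $v_k=\Var_\mu(f_k)$ is nonincreasing by \eqref{eq:decay}, and $v_0\le M_0$. Put $\alpha=\zeta\omega/6144$ and suppose that $v_k>\varepsilon^2$. For each $j<k$, \eqref{eq:decay} and \eqref{eq:key} give
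\[
\log v_j-\log v_{j+1}\ge\frac{\alpha}{\psi(\log v_j)} .
\]
Since $\psi$ is nonincreasing, its integral over $[\log v_{j+1},\log v_j]$ is at least $\alpha$. Summing over $j$, and using $1\vee y\ge(1+y)/2$ for $y\ge0$, we get
\[
k\alpha\le\int_{2\log\varepsilon}^{\log M_0}\psi(y)\,\dd y\le\log M_0+2\log\frac1\varepsilon+\frac2{\lambda h}\log\frac{1+\log M_0}\varepsilon\le\log M_0+\frac4{\lambda h}\log\frac{1+\log M_0}\varepsilon .
\]
This bounds the last index $k$ with $v_k>\varepsilon^2$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:accept}}\label{app:accept}

Fix $x\in E$, and let $p(z,\cdot)$ be the density of $P_z$. Expanding the squares gives
\[
\frac{\gamma(y)\,p(y,x)}{\gamma(x)\,p(x,y)}=e^{-\Delta(y)},\qquad\Delta(y)=\frac h4\big(\|Jy\|^2-\|Jx\|^2\big).
\]
Similarly, with $b(x)=g(x)-Jx$,
\[
\log\frac{q(x,y)}{p(x,y)}=-\frac12\big\langle b(x),\,y-x+hJx\big\rangle-\frac h4\|b(x)\|^2,
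\]
and the same identity holds with $x$ and $y$ exchanged. So for $y\in B_R$, \eqref{eq:close} shows that $q(x,y)/p(x,y)$ and $q(y,x)/p(y,x)$ are both at least $e^{-\beta(y)}$, where
\[
\beta(y)=\frac\delta2\big(\|y-x\|+tR\big)+\frac{h\delta^2}4 .
\]
Also $\mu(y)/\mu(x)\ge e^{-2\wt\varepsilon_0}\gamma(y)/\gamma(x)$. Hence the density of accepted moves satisfies
\begin{equation}\label{eq:minor}
\min\Big\{q(x,y),\,\frac{\mu(y)}{\mu(x)}\,q(y,x)\Big\}\ge e^{-2\wt\varepsilon_0-|\Delta(y)|-\beta(y)}\,p(x,y)\qquad(y\in B_R).
\end{equation}
Let $\Omega=\{y\in B_R:|\Delta(y)|+\beta(y)\le1\}$. By \eqref{eq:minor}, $T(x,S)\ge e^{-1-2\wt\varepsilon_0}P_x(S\cap\Omega)$ for every $S$. It remains to show that $P_x(\Omega^c)\le\frac16$.

Let $Y=Ax+\sqrt{2h}Z\sim P_x$. Then $\Delta(Y)=\frac{h^2}2(\tr J^2-x^TJ^3x)+W$, where
\[
W=\frac{h^2}2\big(\|JZ\|^2-\tr J^2\big)+\frac{h^{3/2}}{\sqrt2}\langle AJ^2x,Z\rangle+\frac{h^3}4\|J^2x\|^2 .
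\]
Because $x\in E$, we have $|\Delta(Y)|\le\frac12+|W|$ and
\[
h^3\|J^2x\|^2\le h^3\rho_2\,x^TJ^3x\le h^3\rho_2\big(\tr J^2+h^{-2}\big)\le t^3d+t\le2c_0 .
\]
The first two terms of $W$ are centered. Their variances are $\frac12h^4\tr J^4\le\frac12t^4d\le c_0$ and $\frac12h^3\|AJ^2x\|^2\le c_0$. Thus $\E|W|\le3\sqrt{c_0}$.

Next, \eqref{eq:small} gives $\E\|Y-x\|\le tR+\sqrt{2hd}\le tR+\frac15\sqrt t\,R$ and $h\delta^2\le hd\,\delta^2\le c_0/64$. Since $\delta R\sqrt t\le\sqrt{c_0}$ and $t\le c_0$,
\[
\E\,\beta(Y)\le c_0+\frac{\sqrt{c_0}}{10}+\frac{c_0}{256}\le\sqrt{c_0}.
\]
Finally, $\|Ax\|\le R/2$, so $Y\notin B_R$ forces $2h\|Z\|^2>R^2/4$. Two applications of Markov's inequality now give
\[
P_x(\Omega^c)\le\P\big(|W|+\beta(Y)>\tfrac12\big)+\P(Y\notin B_R)\le8\sqrt{c_0}+\frac{8hd}{R^2}\le8\sqrt{c_0}+\frac{c_0}8<\frac16 ,
\]
which completes the proof. \qed

\end{document}
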